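# A $p$-adic Schwarz list.

Claude

*Autonomous unpublished manuscript*

## Introduction.

### Purpose of this paper.

Over $\mathbb C$, the solutions of the hypergeometric equation

$$E(a,b,c):\qquad z(1-z)y''+\bigl(c-(a+b+1)z\bigr)y'-ab\,y=0$$

can be continued along every path in $\mathbb P^1\setminus\{0,1,\infty\}$. Over $\mathbb C_p$ this is exceptional. A connection on a $p$-adic manifold has *global monodromy* if every Berkovich point has an étale neighbourhood on which the connection is trivial. Such connections form the image of André's étale Riemann–Hilbert functor [An, III.3.4.6]. The monodromy is *temperate* if the connection becomes trivial on the universal topological covering of a finite étale covering.

The equations with a basis of algebraic solutions, listed by Schwarz, have global monodromy for every $p$. André studied the others under two restrictions: the exponent differences are inverses of integers $e_0,e_1,e_\infty$, and the projective monodromy group is discrete and finitely generated. These groups are his *$p$-adic triangle groups*. He reduced their existence to a problem on Mumford curves [An, III.5.3.7] and listed the arithmetic ones [An, III.5.5.5]. Using Kato's classification [Ka], he showed that infinite ones exist only for $p\le5$.

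We remove both restrictions and give the complete list. For rational $a,b,c$, define the *weights*

$$\alpha=(b,\ c-b,\ -a,\ a-c)\in(\mathbb Q/\mathbb Z)^4 .$$

Their sum is $0$. The *exponent differences* $c,\ b-a,\ c-a-b$, also read in $\mathbb Q/\mathbb Z$, are the sums of two weights, up to sign. An element of $\mathbb Q/\mathbb Z$ is *tame* if its order is prime to $p$, and *wild* otherwise. Let $m$ be the number of tame weights.

**Theorem A.** *Let $a,b,c$ be algebraic numbers such that $E(a,b,c)$ has no basis of algebraic solutions. The following are equivalent:*

1. *$E(a,b,c)$ has global monodromy over $\mathbb C_p$;*
2. *it has temperate monodromy over $\mathbb C_p$;*
3. *$a,b,c$ are rational, the weights and the exponent differences are non-zero in $\mathbb Q/\mathbb Z$, and one of the following rows applies.*

| $p$ | $m$ | condition |
|---|---|---|
| 2 | 0 | every tame exponent difference has order 3 or 5 |
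| 2 | 2 | the two tame weights are equal |
| 3 | 0 | two exponent differences are tame, each of order 2, 4 or 5 |
| 3 | 1 | the tame weight is $1/2$ |
| 3 | 2 | the two tame weights are equal, of order 4 or 10 |
| 5 | 0 | every tame exponent difference has order 2 or 3 |
| 5 | 2 | the two tame weights are equal, of order 6 |

Thus for $p\ge7$ there is nothing beyond Schwarz's list. For $p=2$ or $5$, on the other hand, *every* irreducible equation with $a,b,c\in\mathbb Z[1/p]$ and non-integral exponent differences has global monodromy.

At the end of [An, III.5.5], André asks whether the solution space attached to a non-arithmetic $p$-adic triangle group has a $\overline{\mathbb Q}$-structure, and whether such groups are related to $p$-adic period mappings. Both answers are affirmative, by the next theorem and Remark 3.2.2.

**Theorem B.** *Assume the conditions of Theorem A hold, and let $N$ be the least common multiple of the orders of the weights. There exist a quaternion algebra $D$ over $\mathbb Q(\zeta_N)$, a positive involution $*$ of $D$, an order $\mathcal O\subset D$, and an identification of $D\otimes_{\mathbb Q(\zeta_N)}\mathbb C_p$ with the endomorphisms of the solution space, such that the monodromy group is a finitely generated subgroup of*

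$$\{g\in\mathcal O[1/p] : gg^*=1\}.$$

*In particular, it preserves a $\overline{\mathbb Q}$-structure on the solution space, and it is discrete in $(D\otimes_{\mathbb Q}\mathbb Q_p)^\times$.*

The problem also has a complete answer in several variables.

**Theorem C.** *Let $p$ be any prime. An irreducible Lauricella system $F_D$ in two or more variables, with rational parameters, has global monodromy over $\mathbb C_p$ if and only if its complex monodromy group is finite.*

Algebraicity in Theorem A serves only to exclude $p$-adic Liouville exponent differences, which we do not treat. We do not reprove the results of André and Kato on discreteness in $PGL_2(\mathbb C_p)$.

### Contents of this paper.

Section 1 reduces the problem to families of cyclic coverings of the line, and Section 2 describes their reduction modulo $p$. For coverings of degree $p$ with four branch points, the stable reduction was determined by Lehr [Le]. His two types of good reduction are our Airy and Bessel discs.

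Section 3 translates global monodromy into finiteness of $\ell$-adic monodromy modulo $p$. That a single isogeny class yields global monodromy is the principle behind [RZ] and [An, II.7]; we also need the converse.

Section 4 shows that wild weights produce confluences: the equation reduces to sheaves of Kummer, Weber, Bessel or Airy type. These sheaves are familiar from Katz's work [Kz1], and the special behaviour of Swan conductor 3 for $p=2,5$ appears in [Kz2]. We prove the finiteness statements that we need. Sections 5 and 6 prove Theorems A and C.

## 1. Hypergeometric systems: first reductions.

*Abstract: We recall the Euler integrals, and dispose of irrational exponents, logarithms and reducible equations.*

### 1.1. Review of the complex case.

**1.1.1.** A *system of weights* is a family $\alpha=(\alpha_1,\dots,\alpha_n)$, $n\ge3$, of non-zero elements of $\mathbb Q/\mathbb Z$ with sum $0$. Let $N$ be the least common multiple of their orders. Over $S=M_{0,n}$, with three points placed at $0,1,\infty$, consider the smooth projective curve

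$$C:\qquad y^N=\prod_{z_i\ne\infty}(x-z_i)^{N\alpha_i}.$$

Fix a faithful character $\chi$ of $\mu_N$ and a prime $\ell\nmid 2pN$. Let $M_\alpha$ and $V_\alpha$ be the $\chi$-parts of the relative de Rham and $\ell$-adic $H^1$. They have rank $n-2$. Let $P$ be the abelian subscheme of the Jacobian on which $\mu_N$ acts through faithful characters, so that $H^1(P)=\bigoplus_uV_{u\alpha}$, with $u\in(\mathbb Z/N)^\times$.

Other normalizations twist $M_\alpha$ by a character of finite order, which does not affect global monodromy. For $n=4$ we use $y^N=x^{Nb}(1-x)^{N(c-b)}(1-zx)^{-Na}$. The weights are non-zero exactly when $E(a,b,c)$ is irreducible, and Euler's integral then identifies it with $M_{\pm\alpha}$. For $n\ge5$, the $M_\alpha$ are the systems of Theorem C.

**1.1.2.** Call $\alpha$ *degenerate* if a proper non-empty subsum vanishes. The following facts are classical, cf. [DM].

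(i) $M_\alpha$ is irreducible and regular, with rational exponents.

(ii) The local monodromy along the boundary divisor indexed by $I$ has finite order if $\sum_I\alpha_i\ne0$. Otherwise it is a scalar multiple of a non-trivial transvection.

(iii) If the sum of the fractional parts of the $u\alpha_i$ is $1$ or $n-1$ for every $u$, then the monodromy is finite. Indeed, it preserves a lattice and a totally definite hermitian form.

### 1.2. Over $\mathbb C_p$.

Global monodromy is inherited by pull-backs and subquotients.

**Proposition 1.2.1.** *(a) A regular connection on a punctured disc, with algebraic exponents and global monodromy, has rational exponents and no logarithm. In particular, $M_\alpha$ has no global monodromy if $\alpha$ is degenerate.*

*(b) If $a,b,c$ are algebraic and $E(a,b,c)$ is reducible with global monodromy, then all its solutions are algebraic.*

*Proof.* (a) Algebraic numbers are not Liouville. By Clark's theorem [Cl], the connection is isomorphic near $0$ to $d-A\,dz/z$ with $A$ constant. The points $\eta_{0,r}$ with $r\notin|\mathbb C_p^\times|$ have annuli as basic neighbourhoods. So the connection is trivial on a finite étale covering of some annulus, of degree $e$ say.

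If $\lambda$ is an exponent, the norm of a solution of $y'=\lambda y/z$ is a unit $f$ on the annulus with $df/f=e\lambda\,dz/z$. The residue of $df/f$ is an integer, so $\lambda\in\mathbb Q$. A Jordan block would give, by taking a trace, a primitive of $dz/z$ on the annulus, which is impossible. For the last assertion, restrict to a disc transversal to a boundary divisor and use 1.1.2 (ii).

(b) By (a), the pull-back to a Fermat curve of sufficiently divisible degree has no singularity, and is an extension of two trivial connections. It splits étale-locally, hence locally for the Berkovich topology, by taking traces. The Jacobian of a Fermat curve has complex multiplication, hence potentially good reduction, so the Berkovich curve is simply connected. The connection is therefore trivial on it, and GAGA concludes. ∎

From now on, *all systems of weights are non-degenerate*.

## 2. Reduction of cyclic coverings of the line.

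*Abstract: A fibre of $V_\alpha$ is a sum of contributions of discs. When one disc carries the whole fibre, the branch points are distributed around it in a prescribed way.*

### 2.1. Discs and conductors.

**2.1.1.** Let $F$ be a discretely valued field of characteristic $(0,p)$, and $\kappa$ an algebraic closure of its residue field. We freely replace $F$ by a finite extension. Let $z\in S(F)$. Write $L_\beta(f)$ for the Kummer sheaf of $f^\beta$, and put $L=\bigotimes L_{\alpha_i}(x-z_i)$. Then $V_{\alpha,z}=H^1(\mathbb P^1_{\overline F},j_*L)$.

A *disc* $v$ is a smooth model of $\mathbb P^1$ over a finite extension of $F$. We say that $L$ is *unramified at $v$* if, after extending $F$, it is unramified at the generic point of the special fibre. It then has a reduction $L_v$ on an open subset of $\mathbb P^1_\kappa$.

For $e\in\mathbb P^1(\kappa)$, the *cluster* $I_e$ is the set of $i$ such that $z_i$ reduces to $e$. Put $\operatorname{cond}_e=1+\operatorname{Swan}_e(L_v)$ if $L_v$ is ramified at $e$, and $\operatorname{cond}_e=0$ otherwise. The space

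$$H_v=H^1(\mathbb P^1_\kappa,j_*L_v)$$

vanishes if $L_v$ is trivial, and has dimension $\sum_e\operatorname{cond}_e-2$ otherwise.

Write $\alpha_i=\alpha_i'+\alpha_i''$, with $\alpha'_i$ tame and $\alpha''_i$ of $p$-power order, and accordingly $L=L'\otimes L''$. The sheaf $L'$ is unramified at every disc. Its reduction is the tame Kummer sheaf with exponent $\sum_{I_e}\alpha'_i$ at $e$.

**Lemma 2.1.2.** *Suppose that $L$ is unramified at $v$.*

*(a) The sum of the weights in each cluster is tame.*

*(b) If $I_e$ is empty, then $\operatorname{cond}_e=0$. If $I_e$ contains $w_e$ wild indices, then $\operatorname{cond}_e\le\max(1,w_e)$.*

*Proof.* The sheaf $L''$ is unramified at $v$. Write its covering as $y^q=g$, where $q$ is a power of $p$ and $g$ is a unit at $v$. Then $\bar g$ has a $q$-th root in a separable extension of $\kappa(x)$, hence in $\kappa(x)$. So $q$ divides its order at $e$, which is $q\sum_{I_e}\alpha_i''$ modulo $q$. This proves (a).

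By purity, $L''$ is lisse on the model outside the closures of the wild $z_i$. Deligne's theorem [La1, 2.1.1] states that, for a sheaf lisse outside a finite flat divisor in a smooth relative curve, the sum of (rank $+$ Swan) along the divisor cannot increase under specialization. Apply it to the wild points of $I_e$. It gives $1+\operatorname{Swan}_e(L''_v)\le w_e$ when $w_e\ge1$, whence (b). ∎

### 2.2. The decomposition.

**Proposition 2.2.1.** *The abelian variety $P_z$ has potentially good reduction, and*

$$V_{\alpha,z}=\bigoplus_vH_v ,$$

*where $v$ runs over the discs at which $L$ is unramified. This is compatible with an open subgroup of the decomposition group.*

*Proof.* Choose a $\mu_N$-equivariant semistable model of $C_z$, with the points above the $z_i$ marked, on whose dual graph $\mu_N$ acts without inversion. Its quotient is a semistable model of $\mathbb P^1$ [Ra, Appendice], whose dual graph is a tree $T$. Every disc with $H_v\ne0$ is a vertex of $T$, since a component of positive genus lies above it.

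As $\chi$ is faithful, components with non-trivial inertia contribute nothing to the $\chi$-part of $H^1$. The others contribute the $H_v$. It remains to show that $H_1$ of the dual graph has no $\chi$-part, for any faithful $\chi$.

Call a vertex or an edge of $T$ *free* if $\mu_N$ permutes its preimages freely. The $\chi$-part of the chain complex involves only free cells. So the support of a non-zero cycle would contain a path of free edges joining two non-free vertices.

Consider an end edge of this path. Let $\Delta$ be the open disc formed by its annulus and by everything beyond it. The covering splits over the annulus, so the weights of the points in $\Delta$ have sum $0$. Hence $\Delta$ contains all the $z_i$ or none.

If it contains none, we can glue the covering of $\Delta$ to a trivial one and obtain an étale covering of $\mathbb P^1$. This is trivial, so the end vertex is free, a contradiction. Thus $\Delta$ contains all the $z_i$. But the discs attached to the two ends of the path have no $z_i$ in common. ∎

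Call $v$ *full* if $\dim H_v=n-2$.

**Corollary 2.2.2.** *At a full disc, $\operatorname{cond}_e=\#I_e$ for all $e$. Each non-empty cluster consists either of one tame index, or of at least two indices which are all wild.*

*Proof.* We have $\sum\operatorname{cond}_e=n=\sum\#I_e$, so the inequalities $\operatorname{cond}_e\le\#I_e$ of 2.1.2 (b) are equalities. A cluster with one element is tame by 2.1.2 (a). ∎

## 3. A criterion for global monodromy.

*Abstract: Global monodromy forces the reduction of $P$ to have finite $\ell$-adic monodromy. On a curve the converse holds, and the $p$-adic monodromy group is then a group of quasi-isogenies.*

### 3.1. Test points.

**3.1.1.** Put $k=\overline{\mathbb F}_p$. A *test field* is the function field $F$ of a variety over a finite extension of $\mathbb Q_p$, valued by a component of the special fibre of a normal flat model. Its residue field $\tilde F$ is finitely generated over $\mathbb F_p$. Finite extensions of test fields are test fields. A *test point* is a point $z\in S(F)$.

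By 2.2.1, after extending $F$, the space $V_{\alpha,z}$ is a representation of the Galois group of $\tilde F$. We call such a representation *finite* if the Galois group of $\tilde Fk$ acts through a finite quotient. We call $\alpha$ *$p$-finite* if $V_{\alpha,z}$ is finite at every test point.

**Lemma 3.1.2.** *Let $A$ be an abelian scheme with an action of $\mathbb Z[\zeta_N]$, over a smooth geometrically connected variety $U/\mathbb F_q$. Suppose that the $\chi$-part of its $\ell$-adic or crystalline $H^1$ is constant. Then the whole $\ell$-adic $H^1$ is geometrically trivial.*

*Proof.* The characteristic polynomials of Frobenius on the $\chi$-part have coefficients in $\mathbb Q(\zeta_N)$ and do not depend on the cohomology theory. Those on the other parts are their conjugates. So on each part there are algebraic numbers $\varphi_i$ such that the eigenvalues at every point of degree $d$ are the $\varphi_i^d$. By Chebotarev's theorem, each part has constant semisimplification. It is geometrically semisimple by [De, 3.4.1]. ∎

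In particular, $\alpha$ and $u\alpha$ are $p$-finite simultaneously.

**Theorem 3.1.3.** *(a) If $M_\alpha$ has global monodromy, then $\alpha$ is $p$-finite.*

*(b) If $n=4$ and $\alpha$ is $p$-finite, then $M_\alpha$ has temperate monodromy.*

*Proof.* (a) Let $z\in S(F)$ be a test point. The valuation defines a Berkovich point $y$ of a smooth variety with function field $F$. We view $y$ over $\mathbb C_p$. The pull-back of $M_\alpha$ is trivial on an étale neighbourhood of $y$.

Étale germs at $y$ correspond to finite extensions of $\mathscr H(y)$ [Be, 3.4.1]. By Krasner's lemma, these come from finite extensions of $F$. After extending $F$, the connection is therefore trivial on an open neighbourhood of $y$.

Extend $F$ further, using Epp's theorem [Ep] and 2.2.1. We may assume that the valuation is defined by the special fibre $U$ of a smooth affine scheme over the integers of a $p$-adic field $K\supset\mu_N$. We may also assume that $U$ is geometrically connected and that $P$ extends to an abelian scheme.

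The tubes of the non-empty open subsets of $U$ are compact, and their intersection is $\{y\}$. After shrinking $U$, the connection is thus trivial on the tube of $U$. It is already trivial over $K$, as one sees by expanding horizontal sections in a Banach basis of $\mathbb C_p$ over $K$.

On this tube, $M_\alpha$ realizes the $\chi$-part of the convergent $F$-isocrystal of the reduction of $P$ [An, II.3.6.7]. This isocrystal is trivial and Frobenius acts on its horizontal sections, so it is a constant $F$-isocrystal. Lemma 3.1.2 concludes.

(b) Let $X\to S$ be a finite Galois étale covering which trivializes $P[\ell]$, and let $\overline X$ be its smooth completion, defined over a $p$-adic field. A matrix of finite order congruent to $1$ modulo $\ell$ is the identity. By 1.1.2 (ii), the local monodromies on $X$ are therefore trivial, and $P$ extends to $\overline X$.

Consider the map from $\overline X$ to the quasi-projective integral moduli scheme of polarized abelian varieties with level $\ell$ structure. Take the closure of its graph in a product of projective models. Every closed point of the special fibre is the specialization of a classical point of $X$. By 2.2.1, none of them lies over the boundary of the moduli scheme. Hence $P$ extends to an abelian scheme over a projective model of $\overline X$. We dominate this model by a Galois-stable semistable model $\mathfrak X$ with smooth components.

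Let $Z$ be a component of $\mathfrak X_k$. Its generic point is a test point. So the geometric monodromy of $T_\ell(P_Z)$ is finite and trivial modulo $\ell$, hence trivial. By the Lang–Néron theorem, the $k(Z)/k$-trace of $P_Z$ has full dimension. Thus $P_Z$ is isogenous to a constant abelian scheme (cf. [Oo, §2]).

It follows that the Gauss–Manin connection is trivial on the tube of $Z$ [An, II.3.6.7, II.6.2.5]. These tubes form an open cover of $\overline X^{\rm an}$. The sheaf of horizontal sections is therefore locally constant, and it becomes constant on the universal covering. ∎

### 3.2. The monodromy group.

**3.2.1.** *Proof of Theorem B.* By 1.2.1 and 3.1.3 (a), we are in the situation of 3.1.3 (b), whose notation we keep. The universal covering of $\overline X^{\rm an}$ has a formal model whose special fibre $\mathcal T$ is a tree of copies of the curves $Z$. Let $\Pi$ be the group of its automorphisms over the $z$-line. It is an extension of $\operatorname{Gal}(X/S)$ by a finitely generated free group.

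Let $A_0$ be the fibre of $P$ at a point of $\mathcal T$. Proceeding component by component, the identity of $A_0$ extends uniquely to a quasi-isogeny $\phi:P_{\mathcal T}\to A_0\times\mathcal T$. Transport by $\phi$ the action of $\mu_N$, the polarization, and the Tate lattices at all primes other than $p$. These structures are locally constant, so they are those of $A_0$.

Put $\mathcal O=\operatorname{End}_{\mu_N}(A_0)$ and $D=\mathcal O\otimes\mathbb Q$, and let $*$ be the Rosati involution. The action of $\Pi$ on $\phi$ gives a homomorphism

$$\rho:\Pi\longrightarrow\{g\in\mathcal O[1/p]:gg^*=1\}.$$

By functoriality, $\phi$ identifies the horizontal sections with the $\chi$-part of $H^1_{\rm cris}(A_0)\otimes\mathbb C_p$, and the monodromy with $\rho$.

A line stable under monodromy would give, by GAGA on $\overline X$, a subconnection of rank one of $M_\alpha$. So $\rho$ acts irreducibly, and $D\otimes_{\mathbb Q(\zeta_N)}\mathbb C_p$ maps onto $M_2(\mathbb C_p)$. On the other hand, $D\otimes_{\mathbb Q(\zeta_N)}\overline{\mathbb Q}_\ell$ embeds in the endomorphisms of a fibre of $V_\alpha$. Hence $D$ is a quaternion algebra.

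A simple $D\otimes_{\mathbb Q(\zeta_N)}\overline{\mathbb Q}$-submodule of the solution space is a stable $\overline{\mathbb Q}$-structure. Since $*$ is positive, $\{g\in\mathcal O:gg^*=1\}$ is finite, which gives discreteness. ∎

**Remark 3.2.2.** The quasi-isogeny $\phi$ defines a $\Pi$-equivariant map from the universal covering to the Rapoport–Zink space of $A_0[p^\infty]$ [An, II.4.1.2]. For a hyperbolic triple $(e_0,e_1,e_\infty)$, Euler's differential is holomorphic and spans the $\chi$-part of the Hodge filtration. The Schwarz map is then the $\chi$-component of the $p$-adic period mapping. This is a $p$-adic counterpart of the modular embeddings of Cohen and Wolfart [CW].

## 4. $p$-adic confluences: Kummer, Weber, Bessel, Airy.

*Abstract: We identify the reductions at full discs, show that they occur with generic parameters, and decide which have finite monodromy. All the finite cases are reductions of equations in Schwarz's list.*

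### 4.1. The confluent sheaves.

**4.1.1.** Let $d=d_0p^s$ with $p\nmid d_0$, and let $t\in\kappa$. We denote by $E_d(t)$ the rank one sheaf on $\mathbb A^1_\kappa$ defined by the Witt vector $(tx^{d_0},0,\dots,0)$ of length $s+1$. For $t\neq0$ it has order $p^{s+1}$ and Swan conductor $d$. Thus $E_1(t)$ is the Artin–Schreier sheaf $L_\psi(tx)$.

By Artin–Schreier–Witt theory, a character of finite order of $\pi_1(\mathbb A^1_\kappa)$ with Swan conductor at most $h$ is uniquely of the form $\bigotimes_{d\le h}E_d(t_d)$.

**4.1.2.** Let $\beta,\gamma$ be tame and non-zero, with $\beta+\gamma\ne0$ in the first row below. The $H^1_c$ of the following rank one sheaves form lisse sheaves on the parameter spaces, pure of weight one.

| name | rank one sheaf | parameters | conductors |
|---|---|---|---|
| $\mathrm{Ku}(\beta,\gamma)$ | $L_\beta(x)\otimes L_\gamma(x-1)\otimes L_\psi(tx)$ | $t\in\mathbb G_m$ | $1,1,2$ |
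| $\mathrm{We}(\beta)$ | $L_\beta(x)\otimes E_2(1)\otimes L_\psi(tx)$ | $t\in\mathbb A^1$ | $1,3$ |
| $\mathrm{Be}(\beta)$ | $L_\beta(x)\otimes L_\psi(1/x+tx)$ | $t\in\mathbb G_m$ | $2,2$ |
| $\mathrm{Ai}_h$ | $\bigotimes_{d\le h}E_d(t_d)$ | $t_h\ne0$ | $h+1$ |

The first three are Fourier transforms. So is the restriction of $\mathrm{Ai}_h$ to the line $E_h(1)\otimes E_1(t)$. They are therefore geometrically irreducible, and stationary phase gives their local monodromy ([La2, §2], [Kz1, Ch. 7]):

- $\mathrm{Be}(\beta)$ is tame at $0$, with two characters of ratio $\pm\beta$. Both slopes at $\infty$ are $1/2$.
- $\mathrm{Ku}(\beta,\gamma)$ is tame at $0$. At $\infty$ it is a sum of two characters, with ratio $L_\psi(t)\otimes L_{\pm(\beta-\gamma)}(t)$.
- $\mathrm{We}(\beta)$ is, at $\infty$, the sum of the tame character $L_{\pm\beta}$ and a character of Swan conductor $2$.

Their determinants have finite geometric order [De, 1.3.4].

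**4.1.3.** Let $n=4$, let $v$ be a full disc, and choose the coordinate $x$ suitably. By 2.2.2, $L_v$ is one of the following.

- If $m=4$, it is a tame sheaf with four singular points.
- If $m=2$, it is a member of $\mathrm{Ku}(\beta,\gamma)$, where $\beta,\gamma$ are the tame weights.
- If $m=1$, it is a member of $\mathrm{We}(\beta)$, where $\beta$ is the tame weight.
- If $m=0$ and there are two clusters, it is a member of $\mathrm{Be}(\beta)$, where $\beta$ is a tame exponent difference.
- If $m=0$ and there is one cluster, it is a member of $\mathrm{Ai}_3$. We then call $v$ an *Airy disc*.

The case $m=3$ is impossible, because the weights have sum $0$.

An isomorphism over $\kappa$ between $L_v$ and a member of a family is defined over a finite extension of $\tilde F$. So $H_v$ is finite whenever the family has finite geometric monodromy.

We say that a family *occurs in $\alpha$* if, at some test point, some $L_v$ is its member at a generic point of the parameter space. If $\alpha$ is $p$-finite, every family that occurs in $\alpha$ has finite geometric monodromy.

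### 4.2. Occurrence.

**Lemma 4.2.1.** *Let $\beta$ be wild, with $p$-part of order $p^r$. Put $\varepsilon_\beta=p^{r-1}(\zeta_p-1)^p$. If $g$ is integral at $v$, then $L_\beta(1+\varepsilon_\beta g)$ is unramified at $v$, with reduction $L_\psi(c\bar g)$ for some $c\in\mathbb F_p^\times$.*

*Proof.* Put $\varpi=\zeta_p-1$. The tame part of $\beta$ contributes nothing. In the binomial series for $(1+\varepsilon_\beta g)^{1/p^{r-1}}$, the term of degree $j\ge2$ has $p$-adic valuation at least $j+\frac1{p-1}$, which exceeds that of $\varpi^p$. So this root equals $1+\varpi^pg'$ with $\bar g'=\bar g$. The substitution $y=1+\varpi Y$ reduces $y^p=1+\varpi^pg'$ to $Y^p-Y=\bar g$. ∎

**Proposition 4.2.2.** *Let $n=4$. For $m=2$, $m=1$ and $m=0$ respectively, the families $\mathrm{Ku}(\beta,\gamma)$, $\mathrm{We}(\beta)$ and $\mathrm{Be}(\beta)$ listed in 4.1.3 all occur in $\alpha$.*

*Proof.* Take $F=K(t)$ with the Gauss valuation, for a sufficiently large $p$-adic field $K$.

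For $\mathrm{Ku}(\alpha_1,\alpha_2)$, apply 4.2.1 at the unit disc to $x^{\alpha_1}(x-1)^{\alpha_2}(1+\varepsilon_{\alpha_3}tx)^{\alpha_3}$.

For $\mathrm{Be}(\alpha_1+\alpha_2)$, apply it to $x^{\alpha_1+\alpha_2}(1+\varepsilon_{\alpha_2}/x)^{\alpha_2}(1+\varepsilon_{\alpha_3}tx)^{\alpha_3}$.

For $\mathrm{We}(\alpha_1)$, first place the triple $(\alpha_2'',\alpha_3'',\alpha_4'')$ at three points of $\mathbb P^1(K)$. Its $H^1$ has dimension one, so by 2.2.1 it has a full disc $v$. By 2.2.2 there is a single cluster, which we put at $\infty$. In a suitable coordinate, the reduction is $E_2(1)\otimes E_1(c)$ with $c\in k$.

Now put $z_1$ at $x=t$. For $\alpha$ we get $L_v=L_{\alpha_1}(x-t)\otimes E_2(1)\otimes E_1(c)$. The translation $x\mapsto x+t$ changes $E_2(1)$ into $E_2(1)\otimes E_1(2t)$ for odd $p$, and into $E_2(1)\otimes E_1(t)$ for $p=2$. In both cases the parameter is generic. ∎

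For Airy discs we use an intersection number in place of an explicit position.

**Key lemma 4.2.3.** *Let $n\ge4$, and suppose that no proper non-empty subsum of $\alpha$ is tame. Then $\mathrm{Ai}_{n-1}$ occurs in $\alpha$.*

*Proof.* Put $h=n-1$, and add a further point $z_0$. The space $\overline M_{0,n+1}$ has dimension $h-1$, and the cotangent line at $z_0$ has top self-intersection $1$.

Mark on $C$ all the points above $z_0,\dots,z_n$. The moduli stack of stable pointed curves is proper. Hence $C$ extends to a stable pointed curve $\mathcal C$ with an action of $\mu_N$, over a normal integral scheme $\mathcal S$ with the following properties: it is projective and flat over the integers of a $p$-adic field, and its generic fibre is generically finite over $\overline M_{0,n+1}$.

Let $s$ be a marked section above $z_0$, and put $\Lambda=s^*\omega_{\mathcal C/\mathcal S}$. In characteristic zero, $\mathcal C$ is an admissible covering of the universal rational curve, étale along $s$. So $\Lambda^{h-1}>0$ on the generic fibre. By flatness, $\Lambda^{h-1}\cdot Z>0$ for some component $Z$ of the special fibre.

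The generic point of $Z$ is a test point. Let $Y$ be the component through $s$ of the geometric fibre of $\mathcal C$ at this point. The $N$ marked points above $z_0$ are distinct, so $Y$ has trivial inertia. It therefore lies above a disc $v$ at which $L$ is unramified.

By 2.1.2 (a) and the hypothesis, $z_1,\dots,z_n$ form a single cluster, which we put at $\infty$. The residue class of $s$ contains no other marked point, so $z_0$ reduces to a different point, which we put at $x=0$. By 2.1.2 (b),

$$L_v=\bigotimes_{d\le h}E_d(t_d).$$

The covering splits over the residue classes other than $\infty$. So the special points of $Y$ are those above $0$ and $\infty$, and stability shows that $L_v$ is non-trivial.

The elements $\sigma_d=t_d\,(dx|_s)^{d_0}$ do not depend on the scaling of $x$. Let $e$ be a common multiple of the $d_0$. Choose a normal projective variety $Z'$, generically finite over $Z$, on which the $\sigma_d^{e/d_0}$ are rational sections of $\Lambda^e$ and define a morphism

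$$\mu:Z'\longrightarrow\mathbb P^{h-1}.$$

We claim that $\mu^*\mathcal O(1)=\Lambda^e$. It suffices to check this along each prime divisor of $Z'$. After a finite extension $R$ of its local ring, scale $x$ so that all $t_d$ lie in $R$ and one of them is a unit. Then $L_v$ defines a finite étale covering of $\mathbb A^1_R$ whose special fibre is a non-trivial covering.

The component through $s$ of this special fibre has at least two marked points above $0$, and a point above $\infty$. It is thus a stable component. By uniqueness of stable models, it is the component through $s$ in the specialization of $\mathcal C$. Hence $dx$ generates $\Lambda$ over $R$. So the $\sigma_d$ are regular along the divisor and do not all vanish there, which proves the claim.

Since $\Lambda^{h-1}\cdot Z'>0$, the morphism $\mu$ is surjective. Thus $(t_d)$ is generic up to the scaling of $x$. Adjoin a variable to the test field and scale $x$ by it; then $(t_d)$ is generic. ∎

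### 4.3. Finite monodromy.

**Proposition 4.3.1.** *The geometric monodromy groups satisfy the following.*

*(a) $\mathrm{Be}(\beta)$ is finite if and only if $\beta=1/2$, or $(p,\operatorname{ord}\beta)$ is one of $(2,3)$, $(2,5)$, $(3,4)$, $(3,5)$, $(5,3)$.*

*(b) $\mathrm{Ku}(\beta,\gamma)$ is finite if and only if $\beta=\gamma$ and either $p=2$ or $\mathrm{Be}(\beta+\frac12)$ is finite.*

*(c) $\mathrm{We}(\beta)$ is finite if and only if $p=3$ and $\beta=1/2$.*

*(d) $\mathrm{Ai}_3$ is finite if and only if $p=2$ or $5$. For these two primes, $\mathrm{Ai}_4$ is infinite.*

*Proof. Step 1: from Kummer to Bessel.* Let $p$ be odd. Let $\xi$ be the multiplicative character attached to $\beta$, and $\omega$ the quadratic character. Express $\xi$ by a Gauss sum $g$ and complete the square:

$$\sum_x\xi(x^2-1)\psi(tx)=\frac{g(\omega)}{g(\bar\xi)}\sum_{y\ne0}\bar\xi\omega(y)\,\psi\Bigl(-y-\frac{t^2}{4y}\Bigr).$$

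So, up to a twist of rank one, $\mathrm{Ku}(\beta,\beta)$ is a pull-back of $\mathrm{Be}(\pm(\beta+\frac12))$ by a map $t\mapsto ct^2$. These two sheaves are finite simultaneously.

*Step 2: the finite cases.* The systems below satisfy 1.1.2 (iii). They have finite monodromy, hence are $p$-finite. By 4.2.2 and 4.2.3, the indicated families occur in them, and so are finite.

| weights | type | families |
|---|---|---|
| $(\frac12+\frac1p,-\frac1p,-\frac1p,\frac12+\frac1p)$ | dihedral | $\mathrm{Be}(\frac12)$, $p$ odd |
| $(1,11,19,29)/60$ | icosahedral | $\mathrm{Be}(\frac13)$, $p=2,5$; $\mathrm{Be}(\frac15)$, $p=2,3$ |
| $(1,5,7,11)/24$ | octahedral | $\mathrm{Be}(\frac14)$, $p=3$ |
| $(\beta,\beta,\frac12-\beta,\frac12-\beta)$ | dihedral | $\mathrm{Ku}(\beta,\beta)$, $p=2$ |
| $(3,1,1,1)/6$ | tetrahedral | $\mathrm{We}(\frac12)$, $p=3$ |
| $(1,1,1,1)/4$ | dihedral | $\mathrm{Ai}_3$, $p=2$ |
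| $(1,3,3,3)/10$ | icosahedral | $\mathrm{Ai}_3$, $p=5$ |

Their conjugates $u\alpha$ give the other $\beta$ of the same order.

*Step 3: finite subgroups of $PGL_2$.* Suppose that one of the rank two Fourier transforms has finite monodromy, with projective group $G$. By irreducibility there are two possibilities.

- $G$ is $A_4$, $S_4$ or $A_5$. Its elements then have order at most $5$.
- $G$ is dihedral. The sheaf is then invariant under twisting by a non-trivial quadratic character $\epsilon$ of $G$, which kills all elements of order at least $3$.

Consider $\mathrm{Be}(\beta)$. In the dihedral case, $\epsilon$ is tame at $0$, and also at $\infty$ because the slopes are less than $1$. So $\epsilon=L_{1/2}$, and the characters at $0$ give $\beta=1/2$.

In the other cases, note that inertia at $\infty$ acts irreducibly. So wild inertia is not scalar, and $p$ divides $\#G$. Thus $p\le5$ and $\operatorname{ord}\beta\le5$. Apart from the cases listed in (a), only $(p,\operatorname{ord}\beta)=(5,4)$ remains. But none of the three groups has elements of both orders $4$ and $5$.

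Consider $\mathrm{Ku}(\beta,\gamma)$. Inertia at $\infty$ has cyclic image in $G$, of order $p\cdot\operatorname{ord}(\beta-\gamma)$. If $\beta\ne\gamma$, this order is at least $6$. Then $G$ is dihedral, and $\epsilon$ is unramified at $\infty$ and tame at $0$, which is impossible.

Consider $\mathrm{We}(\beta)$. Its determinant is a character of $\pi_1(\mathbb A^1)$, so it has $p$-power order. Hence the ratio of the two characters at $\infty$ has tame part $\pm2\beta$. Its order is $p\cdot\operatorname{ord}(2\beta)$ for odd $p$, and $4\operatorname{ord}\beta\ge12$ for $p=2$.

The dihedral case is impossible, because $\epsilon$ would be unramified everywhere. So this order is at most $5$, which forces $\beta=1/2$ and $p\in\{3,5\}$.

Consider $\mathrm{Ai}_3$ on its line. Here $G$ is a quotient of $\pi_1(\mathbb A^1)$, so it has no non-trivial quotient of order prime to $p$. This excludes $p\ge7$.

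*Step 4: four traces.* If a geometrically irreducible sheaf has finite geometric monodromy, some power of each Frobenius is scalar. Its eigenvalues then all have the same $p$-adic valuation.

In the remaining cases, take the fibre at $t=0$ over $\mathbb F_p$. The Frobenius polynomial has coefficients in $\mathbb Q(\mu_{p^\infty})$, which has a single place above $p$. By purity, the common valuation would be $1/2$, so the trace would have valuation at least $1/2$. But the traces are, up to sign:

| sheaf | $p$ | trace | valuation |
|---|---|---|---|
| $\mathrm{We}(\frac12)$ | 5 | $2(\zeta_5-\zeta_5^{-1})$ | $1/4$ |
| $\mathrm{Ai}_3$ | 3 | $1+\zeta_9+\zeta_9^{-1}$ | $1/3$ |
| $\mathrm{Ai}_4$ | 5 | $1+4\zeta_5$ | $1/4$ |
| $\mathrm{Ai}_4$ | 2 | $1+\zeta_8$ | $1/4$ |

These four sheaves therefore have infinite monodromy. ∎

## 5. The list.

*Abstract: We settle the case of Airy discs, prove Theorem A, and compare it with the known triangle groups.*

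### 5.1. Proof of Theorem A.

**Lemma 5.1.1.** *Let $n=4$, $m=0$ and $p\ne2,5$. Then $H_v$ is finite for all Airy discs at all test points if and only if two exponent differences are tame.*

*Proof.* At an Airy disc the reduction of $L'$ is trivial. So the condition depends only on the $p$-parts $\alpha''_i$. As $p$ is odd, at most two exponent differences are tame. If none is tame, the condition fails by 4.2.3 and 4.3.1 (d).

If two are tame, we may write $\alpha''=(w,-w,-w,w)$. The system $(w+\frac12,-w,-w,w+\frac12)$ has the same $p$-parts and is dihedral. It is $p$-finite, so the condition holds.

Suppose that only $\alpha_1+\alpha_2$ is tame, and put

$$\alpha^\flat=(\alpha_1''+\tfrac12,\ \alpha''_2,\ \alpha''_3+\tfrac12,\ \alpha''_4).$$

This system belongs to an equation with exponent differences $(\frac12,\mu,\nu)$. Its weights are of the form $\frac12(1\pm\frac12\pm\mu\pm\nu)$, so $\mu$, $\nu$ and $\mu\pm\nu$ are all wild.

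By Kummer's quadratic transformation, the pull-back of this equation to a double covering of the line is projectively equivalent to one with exponent differences $(2\nu,\mu,\mu)$. The weights of the latter are

$$\bigl(\tfrac12+\nu+\mu,\ \tfrac12+\nu-\mu,\ \tfrac12-\nu,\ \tfrac12-\nu\bigr),$$

and no proper subsum is tame. By 4.2.3, 4.3.1 (d) and 3.1.3 (a), it has no global monodromy. Hence $M_{\alpha^\flat}$ has none, and $\alpha^\flat$ is not $p$-finite by 3.1.3 (b).

So $V_{\alpha^\flat,z}$ is infinite at some test point $z$. It cannot be a sum of two characters, by [De, 1.3.4]. So it is carried by a full disc. As $\mathrm{Be}(\frac12)$ is finite, this is an Airy disc, and the condition fails. ∎

**Theorem 5.1.2.** *A quadruple with $m<4$ is $p$-finite if and only if it satisfies a row of the table in Theorem A, or else $p\ge7$, $m=0$ and two exponent differences equal $1/2$.*

*Proof.* At a test point without a full disc, $V_{\alpha,z}$ is a sum of two characters, hence finite [De, 1.3.4]. So only the full discs of 4.1.3 matter.

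For $m=2$ or $1$, Proposition 4.2.2 shows that $\alpha$ is $p$-finite exactly when the corresponding family $\mathrm{Ku}$ or $\mathrm{We}$ is finite. Now apply 4.3.1. For odd $p$, the element $\beta+\frac12$ has order $4$, $5$ or $3$ exactly when $\beta$ has order $4$, $10$ or $6$.

For $m=0$, two conditions are together necessary and sufficient. First, $\mathrm{Be}(\beta)$ must be finite for every tame exponent difference $\beta$; this is decided by 4.3.1 (a). Second, the Airy discs must be finite. This is automatic for $p=2,5$ by 4.3.1 (d), and is decided by 5.1.1 for the other primes. ∎

**5.1.3.** If all the weights are tame, for any $n$, then $C\to S$ has good reduction. By tame specialization, $V_\alpha$ has the same geometric monodromy group modulo $p$ as in characteristic zero. So $\alpha$ is $p$-finite if and only if its complex monodromy is finite.

*Proof of Theorem A.* Clearly (2) implies (1). Assume (1). By 1.2.1, the parameters are rational and $\alpha$ is a non-degenerate system of weights. It is $p$-finite by 3.1.3 (a). The case $m=4$ and the dihedral case of 5.1.2 have finite monodromy, so they are excluded by hypothesis. This gives (3). Finally, (3) implies (2) by 5.1.2 and 3.1.3 (b). ∎

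### 5.2. Examples.

(i) The equation $E(\frac1{24},\frac7{24},\frac56)$ of [An, III.6] has weights $(7,13,23,5)/24$, and exponent differences of orders $6,4,2$. It satisfies the first row for $p=2$ and the third row for $p=3$.

(ii) For the triangle $(2,3,10)$, the weights are $\pm(\frac{29}{30},\frac8{15},\frac{11}{30},\frac2{15})$. The sixth row applies for $p=5$. For $p=2$ there are two distinct tame weights, so there is no global monodromy. This agrees with [An, III.5.5.5].

(iii) The triangle $(5,25,125)$ has global monodromy for $p=5$, but is not a $5$-adic triangle group. Indeed, Kato's table [Ka] contains only $(2,3,5l)$ and $(3,3,5l)$ for $p=5$. The Fuchsian group $(5,25,125)$ is maximal [Si], so [An, III.5.3.7] excludes it. Discreteness thus fails in $PGL_2(\mathbb C_5)$, whereas by Theorem B it holds in the product over all places above $5$.

## 6. Several variables.

*Abstract: Merging two points preserves $p$-finiteness. For five points or more, this leaves only systems with finite monodromy.*

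### 6.1. Merging.

To *merge* $\alpha_i$ and $\alpha_j$ is to replace them by their sum. The result is again non-degenerate.

**Lemma 6.1.1.** *If $n\ge5$ and $\alpha$ is $p$-finite, then so is every merged system.*

*Proof.* Take a test point for $(\alpha_1+\alpha_2,\alpha_3,\dots)$, in a coordinate for which $z_1$ is finite. Put $z_2=z_1+\delta$ with $\delta\in\mathbb Q_p^\times$. The sheaf attached to $\alpha$ differs from the merged one by the factor $L_{\alpha_2}\bigl(1-\delta/(x-z_1)\bigr)$. For small $\delta$, this factor is trivial at the finitely many discs with $H_v\ne0$. These $H_v$ are then summands of $V_{\alpha,z}$. ∎

By 5.1.2, a $p$-finite quadruple has the following properties.

- (Q2) If $m=2$, its tame weights are equal.
- (Q1) If $m=1$, then $p=3$ and its tame weight is $1/2$.
- (Q0) If $m=0$ and $p\ne2,5$, then two exponent differences are tame.

### 6.2. Proof of Theorem C.

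**Proposition 6.2.1.** *A $p$-finite system with $n\ge5$ and at least one wild weight is, up to order and sign, $(1,1,1,1,2)/6$ or $(1,1,1,1,1,1)/6$.*

*Proof.* Let first $n=5$. There are at most three tame weights, and we list them first.

*Three tame weights.* Merging one of them with a wild weight, (Q2) shows that all three equal some $\beta$. Merging two of them gives $2\beta=\beta$, which is absurd.

*Two tame weights.* Merging one of them with a wild weight, (Q1) shows that both equal $1/2$. Then $\alpha$ is degenerate.

*One tame weight.* Merge $\alpha_i$ and $\alpha_j$, with $i,j\ge2$. If $\alpha_i+\alpha_j$ is wild, then $p=3$ and $\alpha_1=1/2$, by (Q1). If it is tame, so is the sum of the other two wild weights. Both sums then equal $\alpha_1$ by (Q2), whence $3\alpha_1=0$. So the six sums are all wild or all tame.

If they are all wild, merging $\alpha_1$ with $\alpha_2$ contradicts (Q0). If they are all tame, the wild weights all equal some $\beta$, with $\alpha_1=2\beta$ and $6\beta=0$. Non-degeneracy gives $\beta=\pm1/6$.

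*No tame weight, and no tame sum of two weights.* Then no proper subsum is tame. Merging and (Q0) give $p\in\{2,5\}$. By 4.2.3, $\mathrm{Ai}_4$ occurs in $\alpha$. This contradicts 4.3.1 (d).

*No tame weight, and $\alpha_4+\alpha_5$ tame.* By (Q1), we have $p=3$, and every tame sum of two weights equals $1/2$. Write $w_i=\alpha''_i$. Merging $\alpha_1$ and $\alpha_2$ gives the $p$-parts $(-w_3,w_3,w_4,-w_4)$. So $w_3=\pm w_4$ by (Q0), and likewise $w_1,w_2=\pm w_4$.

Since $w_1+w_2+w_3=0$, these three are equal. After exchanging $4$ and $5$ if necessary, $w_1=\dots=w_4=-w_5$. Hence $\alpha_i+\alpha_5=1/2$ for $i\le4$. The first four weights thus equal a wild $\beta$ with $3\beta=1/2$. So $\beta=\pm1/6$ and $\alpha_5=2\beta$.

Now let $n\ge6$, and argue by induction. Some merged system has a wild weight. It is then one of the two listed systems, and so has at least four wild weights. Therefore $\alpha$ has at least four wild weights, and every merged system is one of the listed ones.

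Any two weights survive together in some merged system. After a change of sign, all the weights therefore lie in $\{\frac16,\frac13\}$, and so do all sums of two weights. This forces $\alpha_i=1/6$ for all $i$, and then $n=6$. ∎

*Proof of Theorem C.* Finite monodromy implies global monodromy. Conversely, suppose that $M_\alpha$ has global monodromy and $n\ge5$. Then $\alpha$ is non-degenerate by 1.2.1, and $p$-finite by 3.1.3 (a). If all its weights are tame, its monodromy is finite by 5.1.3. Otherwise it is one of the two systems of 6.2.1, and both satisfy 1.1.2 (iii). ∎
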